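\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amsfonts,amssymb,amsthm,indentfirst}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{A short proof of global existence and boundedness for a reaction-diffusion
system with density-suppressed motility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract.}
We revisit the Neumann problem for the system
\begin{equation*}
u_{t}=\Delta(\gamma(v) u)+\alpha u F(w),\qquad
v_{t}=D \Delta v+u-v,\qquad
w_{t}=\Delta w-u F(w)
\end{equation*}
in a smooth bounded domain of dimension at most two, where the motility $\gamma$ is positive and vanishes at infinity. Lyu and Wang proved that classical solutions are global, and that they stay bounded if $\gamma$ decays at most algebraically. We give a short proof of both assertions. The upper bound of $v$ comes from pointwise inequalities. The upper bound of $u$ comes from one linear $L^2$-estimate with a singular weight in time, which follows from Hardy's inequality and is applied three times. The a priori estimates need no Gagliardo--Nirenberg inequality, Moser iteration or H\"older regularity theory, and $\gamma$ need not be monotone.
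\vspace{0.2cm}

{\noindent\bf Keywords}: Density-suppressed motility, Global existence, Boundedness, Hardy's inequality.
\vspace{0.2cm}

{\noindent\bf 2020 Mathematics Subject Classification}: 35A01, 35B45, 35K51, 35Q92.

\section{Introduction and main results}

Bacteria that slow down in response to a signal of their own production can form stripes. Liu et al.\ \cite{Liu} modelled this by three equations for the cell density $u$, the signal concentration $v$ and the nutrient level $w$. With a general intake rate $F$, their model leads to the problem
\begin{equation}\label{sys}
\begin{cases}
u_{t}=\Delta(\gamma(v) u)+\alpha u F(w), & x \in \Omega, \quad t>0, \\
v_{t}=D \Delta v+u-v, & x \in \Omega, \quad t>0, \\
w_{t}=\Delta w-u F(w), & x \in \Omega, \quad t>0, \\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0, & x \in \partial \Omega, \quad t>0, \\
(u, v, w)(x, 0)=(u_{0}, v_{0}, w_{0})(x), & x \in \Omega,
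\end{cases}
\end{equation}
where $\alpha,D>0$ and $\Omega\subset\mathbb{R}^n$. There are two difficulties. The first equation degenerates where $v$ is large, so $v$ has to be bounded. After that, $u$ has to be bounded in spite of the cross-diffusion. We first recall how these two points have been treated.

{\bf The system without nutrient}. When $w\equiv0$ and $\gamma$ lies between two positive constants, Tao and Winkler \cite{TW} obtained bounded solutions in the plane by duality and energy estimates. Fujie and Jiang \cite{FJ1,FJ2} dealt with the degeneracy through the auxiliary function $g=(I-D\Delta)^{-1}u$. They showed that $g$ grows at most exponentially in time and that it controls $v$. Their comparison method was carried to higher dimensions in \cite{FS} and to non-monotone motilities in \cite{XJ}.

{\bf The system with nutrient}. Jin, Shi and Wang \cite{JSW} solved \eqref{sys} in the plane for non-degenerate $\gamma$. Lyu and Wang \cite{LW} allowed $\gamma$ to vanish at infinity. They bound $v$ by the comparison method, an energy estimate for $g$ and the uniform Gr\"onwall lemma. They then bound $u$ by a duality estimate, estimates of $\nabla v$ and $\Delta v$, an $L^2$-estimate based on the Gagliardo--Nirenberg inequality, and a Moser iteration. Jiang, Lauren\c{c}ot and Zhang \cite{JLZ} proved more: global existence in every dimension, and boundedness in the plane for subexponential decay of $\gamma$. They pass from $v$ to $u$ by H\"older estimates and Amann's evolution operators. The recent work \cite{JM}, where $\gamma$ also depends on the nutrient, again uses duality, energy estimates and Moser iteration. For a model with indirect signal production, Sun and Jiang \cite{SJ} shortened the passage from $v$ to $u$ by working with the equation for $\gamma(v)u$. They rely on a decomposition formula for $v_t$ which comes from the additional equation of that model.

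Our aim is a simpler proof of the theorem of Lyu and Wang. We suppose that
\begin{gather}
\gamma\in C^3([0,\infty)),\qquad \gamma>0\ \text{ on }[0,\infty),\qquad \lim_{s\to\infty}\gamma(s)=0,\label{Hg}\\
F\in C^1([0,\infty)),\qquad F(0)=0,\qquad F>0\ \text{ on }(0,\infty),\label{HF}
\end{gather}
and that, for some constant $c_0>0$,
\begin{equation}\label{H0}
u_0\in C^0(\overline{\Omega}),\quad v_0,w_0\in W^{1,\infty}(\Omega),\quad
u_0\geq0,\quad u_0\not\equiv0,\quad v_0\geq c_0,\quad w_0\geq0.
\end{equation}
The condition of at most algebraic decay reads
\begin{equation}\label{Hk}
\inf_{s>\bar v}s^k\gamma(s)>0\quad\text{for some }k>0\text{ and }\bar v>0.
\end{equation}

\begin{theorem}\label{th1}
Let $n\le2$, let $\Omega\subset\mathbb{R}^n$ be a smooth bounded domain, and suppose \eqref{Hg}--\eqref{H0}. Then \eqref{sys} has a non-negative global classical solution
$$(u,v,w)\in \left[C^0(\overline{\Omega}\times[0,\infty))\cap C^{2,1}(\overline{\Omega}\times(0,\infty))\right]^3.$$
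If \eqref{Hk} holds as well, then
$$\sup_{t>0}\big(\|u(t)\|_{L^\infty}+\|v(t)\|_{W^{1,\infty}}+\|w(t)\|_{W^{1,\infty}}\big)<\infty.$$
\end{theorem}

This is \cite[Theorem 1.1]{LW} without its hypothesis $\gamma'<0$. The proof has three steps.
\begin{enumerate}
\item The function $v-2g$ is a subsolution of the heat equation with decay wherever $v$ is large. Hence $v\le 2g+C$ (Lemma \ref{lm-comp}).
\item Under \eqref{Hk}, a second application of $(I-D\Delta)^{-1}$ bounds the time averages of $g$ at every point, and hence $g$ itself (Lemma \ref{lm-v}). This replaces the energy estimate for $g$.
\item Each of $g$, $v$ and $\gamma(v)u$ solves an equation $z_t+a(I-D\Delta)z=h$ with a scalar coefficient $a$. One estimate for such equations (Lemma \ref{lm-lin}), applied to the three functions in turn, bounds $u$ (Lemma \ref{lm-u}). This replaces everything from the duality estimate to the Moser iteration.
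\end{enumerate}
The reason for the weight in Lemma \ref{lm-lin} is that, in the plane, a source in $L^2(\Omega\times(0,T))$ just fails to bound the solution of the heat equation at time $T$. Any weight $(T-t)^{-\beta}$ with $\beta>0$ closes the gap. For small $\beta$, Hardy's inequality allows this weight in the basic energy identity, however rough $a$ is.

Several ingredients are borrowed. The function $g$, the inequalities \eqref{key} and \eqref{growth}, and the plan of bounding $v$ by $g$ and $g$ by its time averages come from \cite{FJ1,FJ2,LW}. That monotonicity is dispensable was shown in \cite{XJ} for $w\equiv0$. The unknown $\gamma(v)u$ is used in \cite{SJ}, and absorbing a supremum in Duhamel's formula is a familiar device (see, e.g., \cite{BBTW}). Without the weight, Lemma \ref{lm-lin} is the estimate behind the duality method of Pierre and Schmitt \cite{PSch}. With the weight, it is an elementary substitute for the improved duality estimate of Ca\~nizo, Desvillettes and Fellner \cite{CDF}, which rests on maximal $L^p$-regularity and interpolation. Power weights in time are well known in maximal regularity \cite{PSim,AA}. What we have not found in earlier work is the argument of step 2, the proof of Lemma \ref{lm-lin}, and its use in step 3.

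Section \ref{sec2} states the standard facts we use and proves the linear estimate. Section \ref{sec3} carries out the three steps, and Section \ref{sec4} concludes the proof.

\section{Preliminaries}\label{sec2}

The hypotheses of Theorem \ref{th1} are in force from now on, with \eqref{Hk} assumed only where stated. We write $(\cdot,\cdot)$ for the scalar product of $L^2(\Omega)$ and set
$$A=I-D\Delta,\qquad \dom A=\{z\in H^2(\Omega):\ \partial_\nu z=0\text{ on }\partial\Omega\}.$$
The operator $A$ is self-adjoint and $A\ge I$. We begin with the classical properties of the Neumann heat semigroup (see \cite{Davies}, \cite[Lemma 1.3]{Winkler} and \cite{Wang}), written for $n\le2$.

\begin{lemma}\label{lm-heat}
The semigroup $e^{-tA}$ preserves non-negativity. For $1\le r\le q\le\infty$ there is $C>0$ such that, for all $t>0$,
\begin{align}
\|e^{-tA}f\|_{L^q}&\le Ce^{-t/2}\,t^{\frac1q-\frac1r}\|f\|_{L^r},\label{heat}\\
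\|e^{-tA}f\|_{W^{1,\infty}}&\le Ce^{-t/2}\min\big\{t^{-1/2}\|f\|_{L^\infty},\ \|f\|_{W^{1,\infty}}\big\}.\label{grad}
\end{align}
\end{lemma}

Consequently $A^{-1}=\int_0^\infty e^{-tA}dt$ preserves non-negativity, and integration of \eqref{heat} gives
\begin{equation}\label{res}
\|A^{-1}f\|_{L^q}\le C_q\|f\|_{L^1}\quad(1\le q<\infty),\qquad
\|A^{-1}f\|_{L^\infty}\le C\|f\|_{L^2}.
\end{equation}

Like the earlier proofs, ours starts from the standard local theory.

\begin{lemma}[Local existence]\label{lm-loc}
For some $T_{max}\in(0,\infty]$, problem \eqref{sys} has a non-negative classical solution with components in $C^0(\overline{\Omega}\times[0,T_{max}))\cap C^{2,1}(\overline{\Omega}\times(0,T_{max}))$, such that $T_{max}=\infty$ whenever
\begin{equation}\label{crit}
\sup_{0<t<T_{max}}\big(\|u(t)\|_{L^\infty}+\|v(t)\|_{W^{1,\infty}}+\|w(t)\|_{W^{1,\infty}}\big)<\infty.
\end{equation}
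\end{lemma}

For $u_0\in W^{1,n+1}(\Omega)$ this follows from Amann's theory \cite{Amann}; see \cite[Theorem 2.1]{JLZ}. Continuous $u_0$ is covered by the usual fixed point construction (cf.\ \cite{JKW}), which we recall. Let $T\le1$ and let $\tilde u\in C^0(\overline\Omega\times[0,T])$ satisfy $0\le\tilde u\le\|u_0\|_{L^\infty}+1$. Solving the second and third equations with $\tilde u$ in place of $u$ gives $v,w\ge0$ with $v,\nabla v,w$ bounded independently of $\tilde u$ and $T$. The first equation is then linear and uniformly parabolic, in divergence form with bounded coefficients. Its weak solution $u$ is non-negative and has a modulus of continuity independent of $\tilde u$ and $T$ \cite{LSU}. For small $T$, Schauder's theorem gives a fixed point of $\tilde u\mapsto u$, which is classical for $t>0$ by parabolic regularity. Under \eqref{crit}, the same estimates allow a restart at a finite $T_{max}$.

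We now prove the linear estimate. It uses only Hardy's inequality \cite[Theorem 327]{HLP},
\begin{equation}\label{hardy}
\int_0^\tau\Big(\frac1r\int_0^r f(s)\,ds\Big)^2dr\le4\int_0^\tau f(r)^2\,dr.
\end{equation}

\begin{lemma}\label{lm-lin}
Let $\Lambda\ge1$, $\beta=1/(4\Lambda^2)$ and $J=[T-\tau,T]$ with $\tau>0$. Put
$$\|h\|_*^2=\int_J(T-t)^{-\beta}\|h(t)\|_{L^2}^2\,dt.$$
If $a:\Omega\times J\to[\Lambda^{-1},\Lambda]$ is measurable and $z\in C^1(J;L^2(\Omega))\cap C^0(J;\dom A)$ vanishes at $t=T-\tau$, then
$$\|z_t\|_*+\|Az\|_*\le7\Lambda^2\,\|z_t+aAz\|_*.$$
\end{lemma}

\begin{proof}
The function $E=\frac12(Az,z)\ge0$ belongs to $C^1(J)$, with $E'=(Az,z_t)$ and $E(T-\tau)=0$. Since the quadratic form of $A$ is convex,
$$E(t)-E(T)\le\big(Az(t),z(t)-z(T)\big)\le\|Az(t)\|_{L^2}\int_t^T\|z_t(s)\|_{L^2}\,ds.$$
We integrate by parts, taking $E(t)-E(T)=O(T-t)$ as the primitive of $E'$. With $f(s)=s^{-\beta/2}\|z_t(T-s)\|_{L^2}$, this gives
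\begin{align*}
\int_J(T-t)^{-\beta}(Az,z_t)\,dt
&=\tau^{-\beta}E(T)-\beta\int_J(T-t)^{-\beta-1}\big(E(t)-E(T)\big)\,dt\\
&\ge-\beta\int_0^\tau r^{-\beta/2}\|Az(T-r)\|_{L^2}\Big(\frac1r\int_0^rf(s)\,ds\Big)dr\\
&\ge-2\beta\|Az\|_*\|z_t\|_*.
\end{align*}
The second line uses $r^{-\beta/2}\le s^{-\beta/2}$ for $s<r$. The third uses the Cauchy--Schwarz inequality and \eqref{hardy}.

Now test $h=z_t+aAz$ with $(T-t)^{-\beta}Az$. Since $\|z_t\|_*\le\|h\|_*+\Lambda\|Az\|_*$, we obtain
$$\frac1\Lambda\|Az\|_*\le\|h\|_*+2\beta\|z_t\|_*\le\frac32\|h\|_*+\frac1{2\Lambda}\|Az\|_*.$$
Hence $\|Az\|_*\le3\Lambda\|h\|_*$ and $\|z_t\|_*\le(1+3\Lambda^2)\|h\|_*$.
\end{proof}

\section{A priori estimates}\label{sec3}

Let $(u,v,w)$ be the solution of Lemma \ref{lm-loc}. The letters $c,C,C_i$ stand for positive constants independent of $x$, $t$ and of the parameters $T,\delta$ below. They may depend on $T_{max}$ when it is finite. Set
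$$a=\frac{\gamma(v)}{D},\qquad b=a+\alpha F(w),\qquad g=A^{-1}u\ge0.$$
The function $au$ satisfies the Neumann condition, so the first two equations of \eqref{sys} become
\begin{equation}\label{sysA}
u_t+A(au)=bu,\qquad v_t+Av=u.
\end{equation}
Note that $g\in C^0([0,T_{max});\dom A)\cap C^1((0,T_{max});\dom A)$ and that $\dom A\hookrightarrow C^0(\overline\Omega)$.

\subsection{Basic bounds of \texorpdfstring{$u$, $w$ and $g$}{u, w and g}}

\begin{lemma}\label{lm-basic}
We have $\|u(t)\|_{L^1}\le\|u_0+\alpha w_0\|_{L^1}$ and $w\le\|w_0\|_{L^\infty}$. Moreover, there is $K>0$ such that $0<a\le b\le K$ and
\begin{align}
0\le g_t+au&\le Kg&&\text{in }\Omega\times(0,T_{max}),\label{key}\\
g(x,t)&\le e^{K(t-s)}g(x,s)&&\text{for }x\in\Omega,\ 0\le s\le t<T_{max}.\label{growth}
\end{align}
\end{lemma}

\begin{proof}
The integral $\int_\Omega(u+\alpha w)$ is constant in time, and $w_t\le\Delta w$. This gives the first two bounds. Since $\gamma$ is bounded by \eqref{Hg} and $F$ is continuous, $b$ has an upper bound $K$. Applying $A^{-1}$ to the first equation of \eqref{sysA}, we get $g_t+au=A^{-1}(bu)$, and \eqref{key} follows from $0\le bu\le Ku$. In particular $g_t\le Kg$, which gives \eqref{growth}.
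\end{proof}

\subsection{The upper bound of \texorpdfstring{$v$}{v}}

By \eqref{Hg} we can fix $s_0\ge\|v_0\|_{L^\infty}$ such that $\gamma\le D/2$ on $[s_0,\infty)$.

\begin{lemma}\label{lm-comp}
We have $v\le2g+s_0$ in $\Omega\times(0,T_{max})$.
\end{lemma}

\begin{proof}
Let $z=v-2g-s_0$. By \eqref{sysA} and the left inequality in \eqref{key},
$$z_t+Az=-2g_t-u-s_0\le(2a-1)u.$$
Where $z>0$ we have $v>s_0$, and so $2a\le1$. Testing with $z_+=\max\{z,0\}$ and using $(Az,z_+)\ge0$, we find $\frac{d}{dt}\|z_+\|_{L^2}^2\le0$. As $z_+$ vanishes at $t=0$, it vanishes identically.
\end{proof}

\begin{lemma}\label{lm-v}
If $T_{max}<\infty$, or if \eqref{Hk} holds, then $g$ and $v$ are bounded in $\Omega\times(0,T_{max})$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm-comp} it suffices to bound $g$. On bounded time intervals this is done by \eqref{growth} with $s=0$. So let $T_{max}=\infty$ and assume \eqref{Hk}.

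Then $(1+s)^k\gamma(s)$ has a positive lower bound on $[0,\infty)$, and Lemma \ref{lm-comp} yields $a(1+g)^k\ge c$. Multiplying \eqref{key} by $(k+1)(1+g)^k$, we see that $\phi=(1+g)^{k+1}$ satisfies
$$\phi_t+cu\le(k+1)K\phi.$$
We apply $A^{-1}$ to this inequality. For $\psi=A^{-1}\phi\ge0$ the result is
\begin{equation}\label{psi}
\psi_t+cg\le(k+1)K\psi.
\end{equation}
By \eqref{res} and Lemma \ref{lm-basic}, $\psi$ is bounded:
$$\|\psi\|_{L^\infty}\le C\|\phi\|_{L^2}=C\|1+g\|_{L^{2k+2}}^{k+1}\le C\big(1+\|u\|_{L^1}\big)^{k+1}\le C.$$
Using \eqref{growth} and then integrating \eqref{psi} over $(t-1,t)$, we conclude that
\[
g(x,t)\le e^K\int_{t-1}^tg(x,s)\,ds\le C\qquad\text{for all }x\in\Omega,\ t>1.\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{$L^\infty$}{L-infinity}-estimate of \texorpdfstring{$u$}{u}}

\begin{lemma}\label{lm-u}
If $g$ and $v$ are bounded in $\Omega\times(0,T_{max})$, then so is $u$.
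\end{lemma}

\begin{proof}
Since $v$ is bounded, there is $\Lambda\ge1$ with $\Lambda^{-1}\le a\le\Lambda$ and $|\gamma'(v)|/\gamma(v)\le\Lambda$. It is therefore enough to bound $p=au$. For $T<T_{max}$ let
$$N(T)=\max_{\overline\Omega\times[0,T]}p<\infty.$$
Fix $\tau=\min\{1,T_{max}/2\}$. Given $T\in(\tau,T_{max})$, we use the notation of Lemma \ref{lm-lin} on $J=[T-\tau,T]$, and the cut-off $\chi(t)=(t-T+\tau)/\tau$, which increases from $0$ to $1$ on $J$. The functions $\chi g$, $\chi v$ and $\chi p$ are admissible in that lemma. Also, $\|1\|_*$ is finite and independent of $T$.

First, $Ag=u$ gives
$$(\chi g)_t+aA(\chi g)=\chi(g_t+au)+g/\tau.$$
The right-hand side is bounded by \eqref{key}, so Lemma \ref{lm-lin} shows that $\|\chi u\|_*\le C$.

Second,
$$(\chi v)_t+A(\chi v)=\chi u+v/\tau.$$
Lemma \ref{lm-lin} with coefficient $1$ bounds $\|(\chi v)_t\|_*$. Since $\chi v_t=(\chi v)_t-v/\tau$, we get $\|\chi v_t\|_*\le C$.

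Third, \eqref{sysA} gives $p_t=a_tu-aAp+bp$, so that $z=\chi p$ solves
$$z_t+aAz=\Big(\frac1\tau+\chi b+\frac{\gamma'(v)}{\gamma(v)}\,\chi v_t\Big)p.$$
The bracket is bounded in the norm $\|\cdot\|_*$, and $0\le p\le N(T)$ on $J$. Hence Lemma \ref{lm-lin} yields
\begin{equation}\label{pz}
\|z_t+Az\|_*\le CN(T).
\end{equation}

For $0<\delta\le\tau$, Duhamel's formula reads
$$p(T)=z(T)=e^{-\delta A}z(T-\delta)+\int_{T-\delta}^Te^{-(T-t)A}(z_t+Az)(t)\,dt.$$
We use \eqref{heat} with $q=\infty$, taking $r=1$ in the first term and $r=2$ in the second. By the $L^1$-bound of $u$, the Cauchy--Schwarz inequality and \eqref{pz},
\begin{align*}
\|p(T)\|_{L^\infty}&\le\frac C\delta+C\int_{T-\delta}^T(T-t)^{-1/2}\|(z_t+Az)(t)\|_{L^2}\,dt\\
&\le\frac C\delta+C\Big(\int_0^\delta s^{\beta-1}ds\Big)^{1/2}\|z_t+Az\|_*
\le\frac{C_1}\delta+C_2\,\delta^{\beta/2}N(T).
\end{align*}
Fix $\delta$ so small that $C_2\delta^{\beta/2}\le\frac12$. The last estimate holds for every $T\in(\tau,T_{max})$, and $N$ is non-decreasing. Therefore
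$$N(T)\le N(\tau)+\frac{C_1}{\delta}+\frac12N(T),$$
that is, $N(T)\le2N(\tau)+2C_1/\delta$ for all such $T$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{th1}]
Suppose that $T_{max}<\infty$ or that \eqref{Hk} holds. Then $u$ is bounded by Lemmas \ref{lm-v} and \ref{lm-u}. Hence the equations
$$v_t+(I-D\Delta)v=u,\qquad w_t+(I-\Delta)w=w-uF(w)$$
have bounded right-hand sides, and their initial data lie in $W^{1,\infty}(\Omega)$. Duhamel's formula and \eqref{grad}, with $D=1$ in the case of $w$, bound $v$ and $w$ in $W^{1,\infty}(\Omega)$ uniformly on $(0,T_{max})$. Thus \eqref{crit} holds in both cases. By Lemma \ref{lm-loc}, the case $T_{max}<\infty$ cannot occur. Under \eqref{Hk}, \eqref{crit} is the asserted bound.
\end{proof}

The abstract of \cite{LW} also mentions motilities that are singular at $0$, and uniqueness. Neither is part of the theorem stated there, but both are easily added.

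\begin{remark}
Theorem \ref{th1} remains true for positive $\gamma\in C^3((0,\infty))$ vanishing at infinity, such as $\gamma(s)=s^{-k}$. Following \cite{Fujie}, let $\kappa>0$ be the minimum of the kernel of $e^{-sA}$ over $\overline\Omega\times\overline\Omega$ and $1\le s\le2$. We always have $v\ge c_0e^{-t}$. Since $\int_\Omega u$ is non-decreasing, we also have
$$v(t)\ge\int_1^2e^{-sA}u(t-s)\,ds\ge\kappa\|u_0\|_{L^1}\qquad\text{for }t\ge2.$$
So $v\ge v_*>0$ with $v_*$ independent of $\gamma$. It remains to modify $\gamma$ on $[0,v_*/2]$ so that \eqref{Hg} holds, and to apply the theorem.
\end{remark}

\begin{remark}
The solution in Theorem \ref{th1} is unique. Let $(U,V,W)$ be the difference of two such solutions on $[0,T]$, where both are bounded, and put $y=(A^{-1}U,U)+\|V\|_{L^2}^2+\|W\|_{L^2}^2$. Test the differences of the two equations in \eqref{sysA} and of the equation for $w$ with $A^{-1}U$, $V$ and $W$, respectively. Since $\gamma$ and $F$ are locally Lipschitz and $\|A^{-1}U\|_{L^2}^2\le y$, we get
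$$y'+c\|U\|_{L^2}^2\le C\|U\|_{L^2}\,y^{1/2}+Cy$$
with constants that may now depend on $T$. Hence $y'\le Cy$, and $y(0)=0$ forces $y\equiv0$.
\end{remark}

\end{document}
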